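# Halperin's Conjecture in Positive Corank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The corank of an elliptic space is the negative of its homotopy Euler characteristic. Halperin's conjecture, recently proved by Ma, concerns corank zero. We extend its algebraic form to pure elliptic spaces of every corank (Theorem 3.1). From this we deduce that every elliptic space of corank one is pure (Theorem 3.4), a statement that contains Halperin's conjecture and fails in corank two. We also classify the elliptic spaces of corank two and three with a given associated pure model (Theorem 3.7). As applications, we prove a form of the conjecture for fibres of corank one (Theorem 4.1), show that the toral rank of an elliptic space is never exactly one less than its corank (Theorem 5.1), and establish Hilali's conjecture in corank one (Theorem 5.3).

## §1 — Introduction

All spaces considered here are simply connected and of finite rational type, and cohomology has rational coefficients. A space $X$ is *elliptic* if $H^*(X)$ and $\pi_*(X)\otimes\mathbb Q$ are finite-dimensional. Its *corank* is then
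$$c(X)=-\chi_\pi(X)=\dim\pi_{\rm odd}(X)\otimes\mathbb Q-\dim\pi_{\rm even}(X)\otimes\mathbb Q .$$
For a homogeneous space $G/H$ this is $\operatorname{rank}G-\operatorname{rank}H$. A minimal algebra $(\Lambda V,d)$ is *pure* if $d(V^{\rm even})=0$ and $d(V^{\rm odd})\subseteq\Lambda V^{\rm even}$. A space is pure if its minimal model is isomorphic to such an algebra.

Halperin showed that the corank is non-negative and that every elliptic space of corank zero is pure [Ha₁]. These are the *positively elliptic* spaces. His conjecture about them, the subject of Lupton's paper [Lu], is now a theorem.

**1.1 Theorem (Ma [Ma]).** *If $F$ is positively elliptic, then $H^*(E)\to H^*(F)$ is onto for every fibration $F\to E\to B$.*

Meier [Me] had shown that it suffices to treat odd spheres as base, and that the statement is equivalent to the absence of negative-degree derivations of $H^*(F)$. Thomas [Th] had shown that it is equivalent to the pureness of the fibration. See [Lu] and [Ma] for the special cases known earlier.

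A fibration over an odd sphere with positively elliptic fibre has an elliptic total space of corank one, although of a very special kind. Our main result is that the rigidity predicted by Halperin holds for all spaces of corank one.

**1.2 Theorem.** *Every elliptic space with $\chi_\pi=-1$ is pure.*

Such a space is therefore rationally a circle bundle over a positively elliptic space. Among spaces of corank one, it is determined by its even cohomology algebra and its formal dimension, although it need not be formal. The theorem also has a consequence for elliptic spaces of arbitrary corank $c$. The Allday–Halperin inequality says that the toral rank is at most $c$, and we show that the value $c-1$ never occurs.

Our argument uses Ma's theorem, and we do not claim an independent proof of it. The new step is an induction on the corank in which a derivation of positive degree is converted into one of negative degree. The toral rank conjecture and Hilali's conjecture are obtained here only in the cases stated in Section 5.

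The paper is arranged as follows. Section 2 contains the two ingredients of the induction. Section 3 carries it out and derives the structure theorems. Section 4 treats fibrations, Section 5 treats toral rank and Betti numbers, and Section 6 raises some questions.

We now fix notation, referring to [FHT] for minimal models. Let $(\Lambda V,d)$ be minimal, with $V=V^{\ge2}$ finite-dimensional. Choose homogeneous bases $x_1,\dots,x_n$ of $V^{\rm even}$ and $y_1,\dots,y_{n+c}$ of $V^{\rm odd}$, with
$$3\le |y_1|\le\dots\le|y_{n+c}|,\qquad |y_k|=2b_k-1 .$$
Put $S=\mathbb Q[x_1,\dots,x_n]$. Elements of $(\Lambda V)_j=S\otimes\Lambda^jV^{\rm odd}$ have *lower degree* $j$. Let $\operatorname{Der}_j$ be the space of derivations that raise lower degree by $j$, where $j\ge-1$. The ordinary degree of such a derivation has the parity of $j$. Hence
$$d=d_\sigma+d_1+d_3+\cdots,\qquad d_\sigma\in\operatorname{Der}_{-1},\quad d_j\in\operatorname{Der}_j .$$
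The *associated pure algebra* $K=(\Lambda V,d_\sigma)$ is the Koszul complex of the polynomials $f_k=d_\sigma y_k\in S$. Write $H_j(K)$ for its cohomology in lower degree $j$. This is a module over $H_0(K)=S/(f_1,\dots,f_{n+c})$. We use the following facts ([Ha₁], [FHT, §32]).

1. $H(\Lambda V,d)$ is finite-dimensional if and only if $H_0(K)$ is.
2. In that case $H_j(K)=0$ for $j>c$.
3. In that case the top degree of $H(\Lambda V,d)$, called the formal dimension, is $\sum|y_k|-\sum(|x_i|-1)$. The Euler characteristic is zero if $c>0$.

Finally, $\partial=[d_\sigma,-]$ makes $\operatorname{Der}=\bigoplus_j\operatorname{Der}_j$ a differential graded Lie algebra, with $\partial\operatorname{Der}_j\subseteq\operatorname{Der}_{j-1}$.

## §2 — Two Preliminary Results

The first result is the algebraic form of Theorem 1.1. Both the statement and the method of proof are due to Ma. Since [Ma] is very recent and everything below depends on it, we include a short version of the argument.

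**2.1 Theorem [Ma].** *Let $S=\mathbb Q[x_1,\dots,x_n]$ be positively graded. Let $f_1,\dots,f_n$ be homogeneous of positive degree, with $C=S/(f_1,\dots,f_n)$ finite-dimensional. Then $C$ has no non-zero derivation of negative degree.*

*Proof.* Arrange that $|f_1|\le\dots\le|f_n|$ and put $m=\dim C$. Suppose that $\theta=\sum Y_i\,\partial/\partial x_i$ has degree $-s<0$ and preserves the ideal $(f_1,\dots,f_n)$, and that some $Y_i$ is outside this ideal. These properties, and the value of $m$, survive reduction modulo all sufficiently large primes. Fix such a prime $p>m$ and work from now on over $k=\mathbb F_p$.

The $f_l$ form a regular sequence, so $S$ is free of rank $m$ over $k[f_1,\dots,f_n]$. Fix a homogeneous basis. It is also a basis of $R_j=S/(f_1,\dots,f_j)$ over $P_j=k[f_{j+1},\dots,f_n]$. Let $\mathfrak r_j\subseteq S$ be the radical of $(f_1,\dots,f_j)$. For a power $q$ of $p$, a polynomial $g\in S$ and a vector $U\in R_j^n$, put
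$$\langle g,U\rangle=\sum_i(\partial g/\partial x_i)^q\,U_i\in R_j .$$

*Claim.* For all large $q$ and all $j<n$, the following holds, with $t=f_{j+1}$. If $U\in R_j^n$ satisfies $\langle t,U\rangle=0$ and $\langle h,U\rangle=0$ for all $h\in\mathfrak r_j$, then $\langle g,U\rangle\in tR_j$ for all $g\in\mathfrak r_{j+1}$.

*Proof of Claim.* The pairing is additive in $g$, and $\langle ag,U\rangle=a^q\langle g,U\rangle+g^q\langle a,U\rangle$. Also $g^q\in tR_j$ for large $q$. So it suffices to treat one member $g$ of a finite generating set of $\mathfrak r_{j+1}$, with a bound on $q$ independent of $U$.

Let $O$ be the localization of $P_j$ at the prime $(t)$. Put $R=R_j\otimes_{P_j}O$ and $T=R[1/t]$. Then $T$ has dimension $m<p$ over $k(f_{j+1},\dots,f_n)$, so $T_{\rm red}$ is a product of separable extensions of this field. In its module of Kähler differentials we can therefore write $dg=\sum_{l>j}\gamma_l\,df_l$. Since $T_{\rm red}$ is a localization of $S/\mathfrak r_j$, the conormal sequence gives a relation among gradients
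$$\nabla g=\sum_{l>j}\gamma_l\nabla f_l+\sum_h\beta_h\nabla h\qquad\text{in }T_{\rm red}^n,$$
with finitely many $h\in\mathfrak r_j$. Nilpotent elements of $T$ have $p$-th power zero, so taking $q$-th powers defines a ring homomorphism $T_{\rm red}\to T$. Apply it and pair with $U$ to obtain
$$\langle g,U\rangle=\sum_{l\ge j+2}\gamma_l^q\,\langle f_l,U\rangle\qquad\text{in }T .$$
By freeness, $tR\cap R_j=tR_j$. It remains to show that $\gamma_l^q\in tR$ for $l\ge j+2$ and large $q$.

Let $N$ be the integral closure of $O$ in $T_{\rm red}$, a finite $O$-module. Let $W$ be the localization of $N$ at a maximal ideal. It is a discrete valuation ring, with uniformizer $\pi$ say, and $t=\pi^ev$ for a unit $v$. Both $e$ and the residue degree are at most $m$. So $e$ is invertible, and the residue field is separable over $k(f_{j+2},\dots,f_n)$. By Nakayama's lemma, $d\pi,df_{j+2},\dots,df_n$ generate $\Omega_{W/k}$. This module has rank $n-j$, so they form a basis. Let $\delta_\pi,\delta_{j+2},\dots,\delta_n$ be the dual derivations of $W$.

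Now $\delta_l(t)\in tW$, while $\pi\delta_\pi(t)=t(e+\pi\delta_\pi(v)/v)$ is a unit multiple of $t$. Hence $\delta_l-\lambda\pi\delta_\pi$ kills $t$ for some $\lambda\in W$, and its value on $g$ is $\gamma_l$. This derivation preserves $\pi W$, and $g\in\pi W$. Therefore $\gamma_l\in\pi W$.

As $W$ was arbitrary, $\gamma_l$ lies in the radical of $tN$. Some power of $t$ multiplies $N$ into $R_{\rm red}$, so $\gamma_l^{q_0}\in tR_{\rm red}$ for some power $q_0$ of $p$. Then $\gamma_l^q\in tR$ for $q\ge pq_0$. *End of Proof of Claim.*

Fix such a $q$. We construct vectors $U^{(j)}\in R_j^n$, for $0\le j\le n$, with these properties:

(a) $U^{(j)}\ne0$, and in its expansion over $P_j$ every $f_l$ occurs only with exponents less than $q$;

(b) $\langle h,U^{(j)}\rangle=0$ for all $h\in\mathfrak r_j$;

(c) $\langle f_l,U^{(j)}\rangle\in(f_{j+1}^q,\dots,f_{l-1}^q)R_j$ for all $l>j$.

Since $S$ is free over its subring of $q$-th powers, the vector $(Y_i^q)$ is non-zero modulo $(f_1^q,\dots,f_n^q)$. Obtain $U^{(0)}$ from it by deleting all terms in which some $f_l$ has exponent at least $q$. Then $\langle f_l,U^{(0)}\rangle\equiv\theta(f_l)^q\equiv0$ modulo $(f_1^q,\dots,f_n^q)$. This element has degree $q(|f_l|-s)<q|f_l|$, which gives (c). Properties (a) and (b) are clear.

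Given $U^{(j)}$, put $t=f_{j+1}$ and write $U^{(j)}=t^aU$ with $a$ maximal. By (a), $a<q$. Cancelling $t^a$ in (b) and (c) shows that $U$ satisfies the hypothesis of the Claim, and that
$$\langle f_l,U\rangle\in(t^{q-a},f_{j+2}^q,\dots,f_{l-1}^q)R_j\qquad(l\ge j+2).$$
So the reduction of $U$ modulo $t$ serves as $U^{(j+1)}$.

Finally, $x_i\in\mathfrak r_n$, so (b) gives $U_i^{(n)}=\langle x_i,U^{(n)}\rangle=0$ for every $i$. This contradicts (a). $\square$

The second result is a version of the familiar construction of torus actions on pure spaces (cf. [Ha₂], [Je-Lu]). For our purposes it matters which differentials are altered.

**2.2 Lemma.** *Let $K=(\Lambda V,d)$ be a pure elliptic minimal algebra of corank $c\ge1$, and let $|t|=2$. There are rational numbers $a_c,\dots,a_{n+c}$ such that, with*
$$\iota=\sum_{k=c}^{n+c}a_kt^{b_k}\frac{\partial}{\partial y_k},$$
*the algebra $K'=(\Lambda V\otimes\mathbb Q[t],\,d+\iota)$ is pure, minimal and elliptic of corank $c-1$.*

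*Proof.* Only ellipticity needs proof. The $n+1$ polynomials $f_c,\dots,f_{n+c}$ in $n$ variables satisfy a non-zero polynomial relation $P$ over $\mathbb Q$. Choose the $a_k$ with $P(-a_c,\dots,-a_{n+c})\ne0$. Consider a common complex zero of the polynomials $(d+\iota)y_k$. If $t\ne0$ there, weighted scaling gives a common zero with $t=1$. At that point $f_k=-a_k$ for all $k\ge c$, contrary to our choice. So $t=0$, and then $x=0$ because $K$ is elliptic. Thus $H_0(K')$ is finite-dimensional. $\square$

## §3 — Derivations and Pure Models

We first extend Theorem 2.1 to arbitrary corank.

**3.1 Theorem.** *Let $K=(\Lambda V,d)$ be a pure elliptic minimal algebra of corank $c$. Every derivation $\theta:H_0(K)\to H_c(K)$ of degree less than $|y_1|+\dots+|y_c|$ is zero.*

*Proof.* We use induction on $c$. The case $c=0$ is Theorem 2.1. For $c\ge1$, take $K'$ and $\iota$ from Lemma 2.2, and put
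$$d'=d+\iota,\qquad \kappa=t^{-b_c}\iota=\sum_{k\ge c}a_kt^{b_k-b_c}\frac{\partial}{\partial y_k}.$$
Then $\kappa$ is an $S[t]$-linear derivation of $K'$ of degree $-|y_c|$. The operators $\partial/\partial y_k$ anticommute, so $d\kappa=-\kappa d$ and $\iota\kappa=t^{b_c}\kappa^2=0$. Hence
$$d'\kappa=-\kappa d. \tag{$*$}$$

Represent $\theta(x_i)$ by a cocycle $z_i\in K_c$. For $g\in S[t]$, put $\tilde\theta(g)=\sum_i(\partial g/\partial x_i)z_i$. Since $\theta$ is defined on $H_0(K)$, we have $\tilde\theta(f_k)=dw_k$ for some $w_k\in K_{c+1}$.

By $(*)$, each $\kappa z_i$ is a $d'$-cocycle. So $\kappa\tilde\theta$ induces a derivation $S[t]\to H_{c-1}(K')$. As $\tilde\theta(t)=0$, we also have
$$\kappa\tilde\theta(d'y_k)=\kappa\tilde\theta(f_k)=\kappa dw_k=-d'\kappa w_k .$$
We therefore obtain a derivation $H_0(K')\to H_{c-1}(K')$, of degree
$$|\theta|-|y_c|<|y_1|+\dots+|y_{c-1}|.$$
It vanishes by the induction hypothesis. Thus $[\kappa z_i]=0$ for each $i$.

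Now consider the exact sequence $0\to K'\xrightarrow{\,t\,}K'\to K\to0$. Its connecting map $H_c(K)\to H_{c-1}(K')$ is injective, because $K'$ has corank $c-1$ and so $H_c(K')=0$. This map sends $[z_i]$ to
$$[t^{-1}\iota z_i]=t^{b_c-1}[\kappa z_i]=0.$$
Hence $\theta(x_i)=[z_i]=0$ for each $i$. $\square$

The bound is sharp. Suppose $n\ge1$ and $f_1=\dots=f_c=0$. Then $a\mapsto|a|\,a\,y_1\cdots y_c$ is a non-zero derivation of degree $|y_1|+\dots+|y_c|$.

We apply the theorem through obstruction theory, in the manner of [Ha-St] and [Sc-St].

**3.2 Lemma.** *Let $K=(\Lambda V,d_\sigma)$ be a pure elliptic minimal algebra of corank $c$, and let $j\ge\max(c,1)$. Every $\partial$-cycle $\theta\in\operatorname{Der}_j$ of degree at most $2$ lies in $\partial\operatorname{Der}_{j+1}$.*

*Proof.* The equation $\partial\theta=0$ says that each $\theta(x_i)$ is a cocycle and that $\theta(f_k)=\pm d_\sigma\theta(y_k)$. So $\theta$ induces a derivation $H_0(K)\to H_j(K)$. If $j>c$, its target is zero. If $j=c$, it vanishes by Theorem 3.1, since $|y_1|\ge3$. In either case $\theta(x_i)=d_\sigma w_i$ with $w_i\in K_{j+1}$.

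Define $\eta\in\operatorname{Der}_{j+1}$ by $\eta(x_i)=w_i$ and $\eta(y_k)=0$. The cycle $\theta'=\theta-\partial\eta$ vanishes on $S$, so each $\theta'(y_k)$ is a cocycle in $K_{j+1}$. As $j+1>c$, we can write $\theta'(y_k)=d_\sigma w'_k$ with $w_k'\in K_{j+2}$. Then $\theta'=\partial\eta'$, where $\eta'(x_i)=0$ and $\eta'(y_k)=w'_k$. $\square$

**3.3 Proposition.** *Let $(\Lambda V,d)$ and $(\Lambda V,d')$ be elliptic minimal algebras of corank $c$. Suppose $d_\sigma=d'_\sigma$, and $d_j=d'_j$ for $1\le j<c$. Then there is an isomorphism $\phi:(\Lambda V,d)\to(\Lambda V,d')$ such that $\phi-\mathrm{id}$ strictly raises lower degree.*

*Proof.* If $d\ne d'$, let $j$ be least with $d_j\ne d'_j$. Then $j\ge\max(c,1)$. Comparing the components of $d^2=0$ and $d'^2=0$ in $\operatorname{Der}_{j-1}$ gives $\partial(d_j-d'_j)=0$. By Lemma 3.2, $d_j-d'_j=\partial\eta$ for some $\eta\in\operatorname{Der}_{j+1}$ of degree zero. Lower degrees are bounded, so $\eta$ is nilpotent and $e^\eta$ is an automorphism. Modulo $\operatorname{Der}_{>j}$ we have
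$$e^\eta de^{-\eta}\equiv d+[\eta,d_\sigma]=d-\partial\eta\equiv d' .$$
Replace $d$ by $e^\eta de^{-\eta}$ and repeat. The process stops because $\operatorname{Der}_j=0$ for $j>n+c$. $\square$

The main result, Theorem 1.2, follows.

**3.4 Theorem.** *The minimal model $(\Lambda V,d)$ of an elliptic space of corank one is isomorphic to its associated pure algebra $(\Lambda V,d_\sigma)$.*

*Proof.* Take $d'=d_\sigma$ in Proposition 3.3. $\square$

This statement contains Halperin's conjecture. Let $F\to E\to S^{2k+1}$ have positively elliptic fibre. By [Lu, Lemma 2.1], the model $\Lambda(u)\otimes\Lambda V$ of the fibration is a minimal model of $E$, and it has corank one. If it is isomorphic to a pure algebra, each even generator is congruent to a cocycle modulo decomposables. The images of these cocycles generate $H^*(F)$.

**3.5 Corollary.** *Let $X$ and $X'$ be elliptic of corank one.*

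1. *If $H^{\rm even}(X)\cong H^{\rm even}(X')$ as graded algebras and the formal dimensions agree, then $X\simeq_{\mathbb Q}X'$.*
2. *$X$ is formal if and only if it is rationally the product of a positively elliptic space and an odd sphere.*

*Proof.* We may take the model of $X$ to be $K$. Then $H^{\rm even}(X)=S/I$, where $I=(f_1,\dots,f_{n+1})$, and $H^{\rm odd}(X)=H_1(K)$. As $I$ consists of decomposables, the algebra $S/I$ determines the pair $(S,I)$ up to isomorphism. After an invertible homogeneous $S$-linear change of the $y_k$, the $f_k$ become any prescribed minimal homogeneous generating set of $I$, possibly with a zero added. There are two cases.

If $I$ needs $n$ generators, then $X$ is rationally the product of a positively elliptic space and an odd sphere. It is formal, and its formal dimension determines the dimension of the sphere.

If $I$ needs $n+1$ generators, then $I$ determines $K$. In this case every odd-degree cocycle of $K$ is decomposable. However, a non-zero class of least odd degree is indecomposable in $H^*(X)$. If $X$ were formal, its bigraded model [Ha-St] would represent this class by a closed generator. So $X$ is not formal. $\square$

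Part (2) can also be obtained from Theorem 1.1 and the description of formal elliptic spaces in [Fé-Ha].

**3.6 Example.** Theorem 3.4 fails in corank two, by a standard example (cf. [FHT, §32]). Let $Y$ have minimal model $\Lambda(x,x',u,y,y',y'')$, with generators of degrees $2,4,3,3,5,7$ and
$$dx=du=0,\quad dx'=ux,\quad dy=x^2,\quad dy'=xx'+uy,\quad dy''=x'^2+2uy'.$$
Here $H_0(K)=\mathbb Q[x,x']/(x,x')^2$, so $Y$ is elliptic of corank two. No element $x'+\lambda x^2$ is a cocycle, so $Y$ is not pure. For the same reason, no product $Y\times(S^3)^k$ is pure.

In coranks two and three, the departure from pureness is measured by a single class. Let $K=(\Lambda V,d_\sigma)$ be a pure elliptic minimal algebra. Write $T(K)$ for the part of $H(\operatorname{Der},\partial)$ of lower degree $1$ and degree $1$. Let $G(K)$ be the group of automorphisms of $K$ that preserve lower degree. It acts on $T(K)$ by conjugation.

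**3.7 Theorem.** *Let $K$ have corank $c$. The assignment $d\mapsto[d_1]$ identifies the set of rational homotopy types with associated pure algebra $K$ with*

1. *the orbit set $T(K)/G(K)$, if $c=2$;*
2. *the orbit set $\{\theta\in T(K):[\theta,\theta]=0\}/G(K)$, if $c=3$.*

*Proof.* The equation $d^2=0$ gives $\partial d_1=0$ and $d_1^2=-\partial d_3$. So $\theta=[d_1]$ lies in $T(K)$ and $[\theta,\theta]=0$. When $c=2$, the last condition holds for every $\theta\in T(K)$, by Lemma 3.2 with $j=2$. We may therefore treat the two cases together.

A graded algebra automorphism $\phi$ of $\Lambda V$ preserves the ideal generated by the elements of odd degree. Hence $\phi=\phi_0e^\eta$, where $\phi_0$ preserves lower degree and $\eta=\eta_2+\eta_4+\cdots$ with $\eta_j\in\operatorname{Der}_j$. If $d$ and $d'=\phi d\phi^{-1}$ both have pure part $d_\sigma$, then $\phi_0\in G(K)$ and
$$d'_1=\phi_0(d_1-\partial\eta_2)\phi_0^{-1}.$$
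So the assignment is well-defined. Conversely, if $[d_1]$ and $[d_1']$ lie in one orbit, this formula lets us arrange that $d_1=d_1'$. Proposition 3.3 then shows that the two algebras are isomorphic.

For surjectivity, let $d_1$ represent a class $\theta$ with $[\theta,\theta]=0$. Suppose we have found $e=d_\sigma+d_1+\dots+d_j$, with $j$ odd and $e^2\in\operatorname{Der}_{\ge j+1}$. Since $[e,e^2]=0$, the component $o$ of $e^2$ in $\operatorname{Der}_{j+1}$ is a $\partial$-cycle. It is a boundary, by hypothesis if $j=1$ and by Lemma 3.2 if $j\ge3$. Choose $d_{j+2}$ with $\partial d_{j+2}=-o$, and continue. After finitely many steps we have a differential $d$.

It remains to check that $d$ is decomposable. A linear term could occur only in $d_1x_i$. On $S$, write $d_1(g)=\sum_k\xi_k(g)y_k$, with derivations $\xi_k$ of $S$. Each $d_1f_l$ is a $d_\sigma$-boundary, so its coefficients lie in $(f_1,\dots,f_{n+c})$. Thus $\xi_k$ induces a derivation of $H_0(K)$. If $\xi_k(x_i)$ were a non-zero constant, applying $\xi_k$ to the least vanishing power of $x_i$ would give a contradiction. So $(\Lambda V,d)$ is minimal, and it is elliptic because $K$ is. $\square$

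## §4 — Fibrations

When the fibre has corank one, its cohomology need not extend to the total space, as the Hopf fibration $S^3\to S^7\to S^4$ shows. The even cohomology need not extend either: Example 3.6 fibres over $S^3$ with fibre of corank one, and the class of $x'$ does not extend. The next result shows that this second failure requires odd cohomology in the base.

**4.1 Theorem.** *Let $F\to E\to B$ be a fibration, with $F$ elliptic of corank one and $H^{\rm odd}(B)=0$. Let $A$ be the minimal model of $B$. Then the fibration is pure, that is, it has a model $(A\otimes\Lambda V,D)$ with*
$$D(V^{\rm even})=0,\qquad D(V^{\rm odd})\subseteq A\otimes\Lambda V^{\rm even}.$$
*In particular, $H^{\rm even}(E)\to H^{\rm even}(F)$ is onto.*

*Proof.* By Theorem 3.4 we may assume that the model $(\Lambda V,d)$ of $F$ is pure. Identify $A\otimes\operatorname{Der}$ with the $A$-linear derivations of $A\otimes\Lambda V$, and give it the differential $\delta=d_A+\partial$. Write $D=d_A+d+\tau$. As $A^1=0$, we have $\tau\in A^{\ge2}\otimes\operatorname{Der}$. The equation $D^2=0$ reads
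$$\delta\tau+\tfrac12[\tau,\tau]=0.$$
Let $\mathcal D$ be the quotient complex $\operatorname{Der}/\operatorname{Der}_{-1}$, and let $\bar\tau$ be the image of $\tau$ in $A\otimes\mathcal D$. We must arrange that $\bar\tau=0$. An odd-degree cycle of $\mathcal D$ is a sum of $\partial$-cycles in $\operatorname{Der}_1,\operatorname{Der}_3,\dots$. So Lemma 3.2 gives $H^i(\mathcal D)=0$ for odd $i\le1$.

Suppose that $\bar\tau=\bar\tau_m+\bar\tau_{m+1}+\cdots$, with $\bar\tau_i\in A^i\otimes\mathcal D$ and $m\ge2$. Brackets vanish on $\operatorname{Der}_{-1}$, so $[\tau,\tau]\in A^{\ge m+2}\otimes\operatorname{Der}$. It follows that
$$\partial\bar\tau_m=0,\qquad d_A\bar\tau_m+\partial\bar\tau_{m+1}=0 .$$
Thus $\bar\tau_m$ defines a class in $H^m(A)\otimes H^{1-m}(\mathcal D)$. The first factor is zero for odd $m$, and the second for even $m$. Hence
$$\bar\tau_m=d_A\alpha+\partial\beta,\qquad \alpha\in A^{m-1}\otimes\mathcal D,\quad\partial\alpha=0,\quad\beta\in A^m\otimes\mathcal D .$$
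Lift $\alpha+\beta$ to a derivation $\eta\in(A^{m-1}\oplus A^m)\otimes\operatorname{Der}$ of degree zero. Since $A^1=0$, it lies in $A^{\ge2}\otimes\operatorname{Der}$. So $\eta$ is locally nilpotent, and $e^\eta$ is an automorphism inducing the identity on base and fibre. Moreover,
$$e^\eta De^{-\eta}\equiv D-\delta\eta\pmod{A^{\ge m+1}\otimes\operatorname{Der}}.$$
For the new differential, therefore, $\bar\tau\in A^{\ge m+1}\otimes\mathcal D$. Since $V$ is finite-dimensional, $\operatorname{Der}$ vanishes in sufficiently negative degrees. So we reach $\bar\tau=0$ in finitely many steps.

The last assertion holds because $V^{\rm even}$ generates $H^{\rm even}(F)$. $\square$

For example, if a compact connected Lie group acts on an elliptic space of corank one, then every even-degree cohomology class extends to an equivariant class.

## §5 — Numerical Invariants

The *rational toral rank* $\operatorname{rk}_0(X)$ is the largest $k$ for which a $k$-torus acts almost freely on a finite complex of the rational homotopy type of $X$. Let $X$ be elliptic, with minimal model $(\Lambda V,d)$. By Halperin's criterion [Ha₂], $\operatorname{rk}_0(X)\ge k$ if and only if there is a relative Sullivan algebra
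$$\mathbb Q[t_1,\dots,t_k]\to(\mathbb Q[t_1,\dots,t_k]\otimes\Lambda V,D)\to(\Lambda V,d),\qquad|t_i|=2, \tag{$**$}$$
whose middle term has finite-dimensional cohomology. Allday and Halperin proved that $\operatorname{rk}_0(X)\le c(X)$ [Al-Ha]. Their inequality has a gap just below the top.

**5.1 Theorem.** *Let $X$ be elliptic of corank $c$. If $X$ is pure, then $\operatorname{rk}_0(X)=c$. Otherwise $\operatorname{rk}_0(X)\le c-2$, and this bound is attained for every $c\ge2$.*

*Proof.* The first assertion is known, and follows by applying Lemma 2.2 $c$ times.

Suppose $\operatorname{rk}_0(X)\ge c-1$. We show that $X$ is pure, and may assume $c\ge1$. Take $(**)$ with $k=c-1$. Its middle term is minimal, because $V^1=0$, and it is elliptic of corank one. Proposition 3.3 gives an isomorphism $\phi$ onto its associated pure algebra, with $\phi-\mathrm{id}$ raising lower degree. All elements of degree $2$ have lower degree zero, so $\phi(t_i)=t_i$. Reducing modulo the $t_i$ gives an isomorphism of $(\Lambda V,d)$ with a pure algebra.

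Finally, the space $Y\times(S^3)^{c-2}$ of Example 3.6 has corank $c$, is not pure, and has toral rank at least $c-2$. $\square$

In particular, every elliptic space of corank one has toral rank exactly one. The middle term of $(**)$ then has corank zero, so the space is rationally a circle bundle over a positively elliptic space.

The toral rank conjecture asserts that $\dim H^*(X)\ge2^{\operatorname{rk}_0(X)}$.

**5.2 Corollary.** *The toral rank conjecture holds for every elliptic space $X$ with $\operatorname{rk}_0(X)\ge c(X)-1$.*

*Proof.* By Theorem 5.1, $X$ is pure of toral rank $c$, and the pure case is known. Indeed, $c$ applications of Lemma 2.2 produce a free resolution, over $\mathbb Q[t_1,\dots,t_c]$, of a non-zero graded module $C$ of finite length. Then $H^*(X)\cong\operatorname{Tor}^{\mathbb Q[t_1,\dots,t_c]}(C,\mathbb Q)$. By [Wa], the total Betti number of such a module is at least $2^c$. $\square$

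Hilali's conjecture asserts that $\dim\pi_*(X)\otimes\mathbb Q\le\dim H^*(X)$ for every elliptic space. Hilali proved it for pure spaces [Hi], and hence in corank zero. Amann [Am] has studied when the quotient of the two sides tends to zero as the homotopy rank grows. In corank one, it does so exponentially.

**5.3 Theorem.** *Let $X$ be elliptic of corank one, with $\dim\pi_*(X)\otimes\mathbb Q=2n+1$. Then $\dim H^*(X)\ge2n+2$, so Hilali's conjecture holds for $X$. If $n\ge1$, then also*
$$\dim H^*(X)\ge 2^{n+1}/n .$$

*Proof.* By Theorem 3.4 and the vanishing of the Euler characteristic, $\dim H^*(X)=2\dim S/I$, where $I=(f_1,\dots,f_{n+1})$. Put $\mathfrak m=(x_1,\dots,x_n)$. Since $I\subseteq\mathfrak m^2$, we have $\dim S/I\ge n+1$.

For the second bound, work in the regular local ring $R=S_{\mathfrak m}$; see [Hu-Sw] for the facts used. Here $n$ general linear combinations of the $f_k$ generate a reduction $J$ of $IR$. Then $IR=J+(g)$ for some $g$ integral over $J$. The Briançon–Skoda theorem says that $J$ contains the integral closure of $J^n$, so $g^n\in J$. Filtering $R/J$ by powers of $g$, and writing $e$ for multiplicity, we obtain
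$$n\dim S/I\ \ge\ \operatorname{length}(R/J)=e(J)\ \ge\ e(\mathfrak m^2)=2^n.\qquad\square$$

## §6 — Discussion and Questions

**6.1 Self-maps.** A pure algebra has the automorphisms $x_i\mapsto\lambda^{|x_i|/2}x_i$, $y_k\mapsto\lambda^{b_k}y_k$, for $\lambda\in\mathbb Q^\times$. So a rational elliptic space of corank one and formal dimension $N$ has self-equivalences of degree $\lambda^{(N+1)/2}$ for every such $\lambda$. Arkowitz and Lupton [Ar-Lu] constructed non-trivial rational elliptic spaces of corank two with only finitely many homotopy classes of self-maps. By Theorem 3.4, no smaller corank is possible.

**6.2 Higher corank.** Theorem 3.1 controls derivations with values in $H_c(K)$. When $c>0$, the algebra $H_0(K)$ itself can have derivations of negative degree. An example is $x\,\partial/\partial x'$ on $\mathbb Q[x,x']/(x,x')^{c+1}$, with $|x|<|x'|$. This suggests a second extension of Halperin's conjecture, which we have not been able to prove.

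**Question 1.** Let $K$ be pure elliptic of corank $c$, and let $\mathfrak a\subseteq H_0(K)$ be the ideal generated by the values of all negative-degree derivations. Is $\mathfrak a^{c+1}=0$?

Theorem 3.7 reduces problems about corank two to problems about a Koszul complex and a single class $\theta$. The next case of Hilali's conjecture thus takes a concrete form.

**Question 2.** Let $K$ be pure elliptic and minimal of corank two, with $n$ even generators. Does the space determined by each $\theta\in T(K)$ have total Betti number at least $2n+2$?
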